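\documentclass[10pt]{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Rat}{\mathbb Q}
\newcommand{\Real}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathsf N}
\newcommand{\E}{\mathsf E}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof of the $q,t$-Nekrasov--Okounkov formula]
{A short proof of the Nekrasov--Okounkov formula for Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $q,t$-Nekrasov--Okounkov formula of
Rains--Warnaar and Carlsson--Rodriguez-Villegas. The quotient of the two
sides is invariant under two reflections, and these generate an infinite
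group which forces the quotient to be $1$. The only results assumed are
standard formulas from Macdonald's book.
\end{abstract}

\maketitle

\section{Introduction}

Hausel and Rodriguez-Villegas \cite{HRV08} conjectured that the mixed Hodge
polynomials of the twisted $\mathrm{GL}(n,\mathbb C)$ character varieties of
a Riemann surface can all be read off from a single sum over partitions $\la$.
The summand is a product over the squares $s=(i,j)$ of $\la$, each of which
contributes through its arm-length $a(s):=\la_i-j$ and leg-length
$l(s):=\la'_j-i$. In genus one the mixed Hodge polynomials are known, and the
conjecture says that the sum is a certain infinite product
\cite[Conjecture 4.3.2]{HRV08}. This was proved, with an additional parameter
$u$, by Rains and Warnaar \cite[Theorem 1.3]{RW18} and independently by
Carlsson and Rodriguez-Villegas \cite[Theorem 1.0.2]{CRV18}.

\begin{theorem}[$q,t$-Nekrasov--Okounkov formula]\label{Thm_main}
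In $\Rat(q,t)[u,u^{-1}][[T]]$,
\begin{multline}\label{Eq_qtNO}
\sum_{\la} T^{\abs{\la}}
\prod_{s\in\la}\frac{(1-uq^{a(s)+1}t^{l(s)})(1-u^{-1}q^{a(s)}t^{l(s)+1})}
{(1-q^{a(s)+1}t^{l(s)})(1-q^{a(s)}t^{l(s)+1})} \\
=\prod_{i,j,k\geq 1}
\frac{(1-uq^it^{j-1}T^k)(1-u^{-1}q^{i-1}t^jT^k)}
{(1-q^{i-1}t^{j-1}T^k)(1-q^it^jT^k)}.
\end{multline}
\end{theorem}

As usual, the products over $i$ and $j$ are expanded by means of
\[
(x;q,t)_{\infty}:=\prod_{i,j\geq 0}(1-xq^it^j)
=\exp\bigg({-}\sum_{r\geq 1}\frac{x^r}{r(1-q^r)(1-t^r)}\bigg).
\]
The genus-one conjecture is the case $u=(t/q)^{1/2}$. Taking $t=q$,
$u=q^{\alpha}$ and $q\to 1$ instead gives the hook-length formula of Nekrasov
and Okounkov \cite{NO06},
\[
\sum_{\la}T^{\abs{\la}}\prod_{s\in\la}
\bigg(1-\frac{\alpha^2}{(a(s)+l(s)+1)^2}\bigg)
=\prod_{k\geq 1}(1-T^k)^{\alpha^2-1}.
\]

We know of three earlier proofs of Theorem~\ref{Thm_main}. Rains and Warnaar
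write the left-hand side as a double sum of Macdonald polynomials. They turn
this into a fourfold sum of skew Macdonald polynomials, using the binomial
theorem for interpolation Macdonald polynomials, and evaluate that sum by a new
Cauchy-type identity. Carlsson and Rodriguez-Villegas compute the trace of a
vertex operator. Its matrix elements are supplied by a theorem of Carlsson,
Nekrasov and Okounkov \cite{CNO14}, which in turn rests on the
Cherednik--Macdonald--Mehta identity. (Albion Ferlinc and Wen \cite{AW25} have
extended this method to wreath Macdonald polynomials.) The third proof,
suggested by Bryan and given in the appendix of \cite{RW18}, specialises
Waelder's formula \cite{Waelder08} for the equivariant elliptic genera of
Hilbert schemes of points.

The present proof is closest to that of Rains and Warnaar. We start from their
double sum and from one of its symmetries, which they record in
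\cite[Lemma 3.1]{RW18} but do not use to prove \eqref{Eq_qtNO}. Our
observation is that the double sum need not be evaluated. The left-hand side of
\eqref{Eq_qtNO} is also invariant, term by term, under $u\mapsto t/(qu)$, and
the two symmetries together determine it up to a factor independent of $u$.
After a change of variables this comes down to the following statement.

\begin{lemma}\label{Lem_rigid}
Let $R(z,w)\in\Real[z][[w]]$ satisfy
\[
R(z,w)=R(w,z)\quad\text{and}\quad R(z,w)=R(z^{-1},z^2w).
\]
Then $R(z,w)$ is a power series in the product $zw$.
\end{lemma}

Identifying a series by its functional equations is a classical idea, familiar
from proofs of the Jacobi triple product identity, but to our knowledge it has
not been applied to \eqref{Eq_qtNO}. It removes the need for interpolation
polynomials, skew polynomials, vertex operators and geometry.

Section~\ref{Sec_Mac} contains an elementary lemma on hooks and the formulas we
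take from \cite[Chapter VI]{Macdonald95}, all of which are also used in
\cite{RW18}. Lemma~\ref{Lem_rigid} and Theorem~\ref{Thm_main} are proved in
Section~\ref{Sec_proof}. No result of \cite{CRV18} or \cite{RW18} is assumed.

\section{Macdonald polynomials}\label{Sec_Mac}

From now on $q,t\in(0,1)$ are fixed real numbers, algebraically independent
over $\Rat$. This embeds $\Rat(q,t)$ in $\Real$, so nothing is lost, and it
makes all infinite products over powers of $q$ and $t$ converge absolutely.

\subsection{Partitions}

The diagram of a partition $\la=(\la_1,\la_2,\dots)$ consists of the squares
$(i,j)$ with $i\geq 1$ and $1\leq j\leq\la_i$, drawn in matrix coordinates.
We write $\abs{\la}$ for the number of squares and $\la'$ for the conjugate
partition. Conjugation interchanges arm-lengths and leg-lengths.
We also set
\[
t^{\rho}:=(1,t,t^2,\dots)\quad\text{and}\quad
q^{-\la}t^{\rho}:=(q^{-\la_1},q^{-\la_2}t,q^{-\la_3}t^2,\dots),
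\]
and similarly with $q$ and $t$ interchanged.

\subsection{Hook functions}

The next lemma restates a theorem of Bessenrodt \cite{Bessenrodt98}: a
partition has one more addable than removable hook of each shape. A bounded
form appears in \cite[Section 3]{RW18}. We include a proof.

\begin{lemma}\label{Lem_hooks}
For every partition $\la$,
\[
\prod_{i,j\geq 1}\big(1-xq^{j-1-\la_i}t^{i-1-\la'_j}\big)
=(x;q,t)_{\infty}\prod_{s\in\la}
\big(1-xq^{a(s)}t^{l(s)}\big)\big(1-xq^{-a(s)-1}t^{-l(s)-1}\big).
\]
\end{lemma}

\begin{proof}
The squares $(i,j)\in\la$ on the left give the last factor on the right. For
$(i,j)\notin\la$ both exponents are nonnegative. So we must show, for all
$a,l\geq 0$, that
\begin{multline}\label{Eq_count}
\#\big\{(i,j)\notin\la:~(j-1-\la_i,\,i-1-\la'_j)=(a,l)\big\} \\
=1+\#\big\{s\in\la:~(a(s),l(s))=(a,l)\big\}.
\end{multline}

Consider the lattice path which comes up the left edge of the quadrant, follows
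the rim of $\la$, and leaves along the top edge. It has a north step $\N_i$ for
each row $i\geq 1$ and an east step $\E_j$ for each column $j\geq 1$. The east
steps before $\N_i$ are $\E_1,\dots,\E_{\la_i}$, and the north steps after
$\E_j$ are $\N_{\la'_j},\dots,\N_1$. If $s=(i,j)\in\la$, then $\E_j$ precedes
$\N_i$, with $a(s)$ east steps and $l(s)$ north steps between them.
If $(i,j)\notin\la$, then $\N_i$ precedes $\E_j$, with $j-1-\la_i$ east steps
and $i-1-\la'_j$ north steps between them. The two sets in \eqref{Eq_count}
thus correspond to the segments of the path of the form $\N v\E$ and $\E v\N$
respectively, where $v$ is any word with $a$ letters $\E$ and $l$ letters $\N$.

Slide a window of $a+l+1$ steps along the path, and count the east steps in it.
The count is initially $0$, is eventually $a+l+1$, and changes by at most one
in each move. It therefore rises from $a$ to $a+1$ exactly once more often than
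it falls from $a+1$ to $a$. These rises are the moves from $\N v$ to $v\E$, and
these falls are the moves from $\E v$ to $v\N$. This proves \eqref{Eq_count}.
\end{proof}

\subsection{Macdonald polynomials}

Let $P_{\la}(x;q,t)$ be the Macdonald polynomial, a symmetric function which is
homogeneous of degree $\abs{\la}$ and satisfies
$P_{\la}(x;q,t)=P_{\la}(x;1/q,1/t)$ \cite[p.~324]{Macdonald95}.
We use three formulas. The first is the dual Cauchy identity
\cite[VI, (5.4)]{Macdonald95}
\begin{equation}\label{Eq_Cauchy}
\sum_{\mu}z^{\abs{\mu}}P_{\mu}(x;q,t)P_{\mu'}(y;t,q)
=\prod_{i,j\geq 1}(1+zx_iy_j).
\end{equation}
For the other two, let $\la$ and $\mu$ have at most $n$ parts, and write
$t^{\delta}:=(t^{n-i})_{i=1}^n$ and
$q^{\la}t^{\delta}:=(q^{\la_i}t^{n-i})_{i=1}^n$. They are the principal
specialisation \cite[VI, ($6.11'$)]{Macdonald95}
\begin{equation}\label{Eq_spec-n}
P_{\la}(t^{\delta};q,t)=\prod_{s=(i,j)\in\la}
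\frac{t^{i-1}-q^{j-1}t^n}{1-q^{a(s)}t^{l(s)+1}}
\end{equation}
and the Macdonald--Koornwinder duality \cite[VI, (6.6)]{Macdonald95}
\begin{equation}\label{Eq_dual-n}
P_{\la}(t^{\delta};q,t)P_{\mu}(q^{\la}t^{\delta};q,t)
=P_{\mu}(t^{\delta};q,t)P_{\la}(q^{\mu}t^{\delta};q,t).
\end{equation}

A symmetric function is a polynomial in the power sums. It therefore has a
value at any absolutely summable sequence, namely the limit of its values at
the truncations. In particular \eqref{Eq_Cauchy} holds in $\Real[[z]]$ for such
sequences $x$ and $y$. Down each column of $\la$ the numbers $i-1$ and $l(s)$
take the same values, so letting $n\to\infty$ in \eqref{Eq_spec-n} gives
\begin{equation}\label{Eq_spec}
P_{\la}(t^{\rho};q,t)=\prod_{s\in\la}\frac{t^{l(s)}}{1-q^{a(s)}t^{l(s)+1}},
\qquad
P_{\la'}(q^{\rho};t,q)=\prod_{s\in\la}\frac{q^{a(s)}}{1-q^{a(s)+1}t^{l(s)}},
\end{equation}
where the second formula is the first with $(\la,q,t)\mapsto(\la',t,q)$.
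In \eqref{Eq_dual-n} we replace $(q,t)$ by $(1/q,1/t)$, multiply by
$t^{(n-1)(\abs{\la}+\abs{\mu})}$ and let $n\to\infty$, to find
\begin{equation}\label{Eq_dual}
P_{\la}(t^{\rho};q,t)P_{\mu}(q^{-\la}t^{\rho};q,t)
=P_{\mu}(t^{\rho};q,t)P_{\la}(q^{-\mu}t^{\rho};q,t).
\end{equation}

\section{Proof of Theorem~\ref{Thm_main}}\label{Sec_proof}

Put $\kappa:=(qt)^{1/2}$ and make the invertible change of variables
\[
u=(t/q)^{1/2}z,\qquad T=zw,
\]
so that $uq=\kappa z$ and $t/u=\kappa/z$. The left- and right-hand sides of
\eqref{Eq_qtNO} become
\begin{align}
Z(z,w)&:=\sum_{\la}w^{\abs{\la}}\prod_{s\in\la}
\frac{(1-\kappa zq^{a(s)}t^{l(s)})(z-\kappa q^{a(s)}t^{l(s)})}
{(1-q^{a(s)+1}t^{l(s)})(1-q^{a(s)}t^{l(s)+1})}, \label{Eq_Z} \\
\Pi(z,w)&:=\prod_{k\geq 1}
\frac{(\kappa z^{k+1}w^k;q,t)_{\infty}\,(\kappa z^{k-1}w^k;q,t)_{\infty}}
{(z^kw^k;q,t)_{\infty}\,(qtz^kw^k;q,t)_{\infty}}. \label{Eq_Pi}
\end{align}
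Both lie in $1+w\,\Real[z][[w]]$. We regard $\Real[z][[w]]$ as a subring of
$\Real[[z,w]]$, which has the automorphism $z\leftrightarrow w$, and also of
$\Real[z,z^{-1}][[w]]$, which has the automorphism
$(z,w)\mapsto(z^{-1},z^2w)$.

\begin{proposition}\label{Prop_symm}
For both $F=Z$ and $F=\Pi$:
\begin{enumerate}
\item[(i)] $F(\kappa,w)=1$;
\item[(ii)] $F(z,w)=F(z^{-1},z^2w)$;
\item[(iii)] $(\kappa z;q,t)_{\infty}F(z,w)$ is symmetric in $z$ and $w$.
\end{enumerate}
\end{proposition}

Part (iii) for $Z$ is the limiting case of a symmetry found by Rains and
Warnaar \cite[Lemma 3.1 and Proposition 3.3]{RW18}, and our proof of it is
a shortened form of theirs.

\begin{proof}
(i) Every nonempty partition has a square with $a(s)=l(s)=0$, which contributes
the factor $z-\kappa$ to \eqref{Eq_Z}. In \eqref{Eq_Pi}, numerator and
denominator agree when $z=\kappa$.

(ii) The substitution fixes $w(1-cz)(z-c)=zw(1-cz)(1-c/z)$ for every constant
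$c$, and hence fixes each term of \eqref{Eq_Z}. In \eqref{Eq_Pi} it fixes the
denominator and interchanges the two factors of the numerator.

(iii) For $\Pi$ this is visible from
\[
(\kappa z;q,t)_{\infty}\Pi(z,w)=\prod_{k\geq 1}
\frac{(\kappa z^kw^{k-1};q,t)_{\infty}\,(\kappa z^{k-1}w^k;q,t)_{\infty}}
{(z^kw^k;q,t)_{\infty}\,(qtz^kw^k;q,t)_{\infty}}.
\]
For $Z$, consider the power series
\begin{multline*}
S(z,w):=\sum_{\la,\mu}(-\kappa w)^{\abs{\la}}(-\kappa z)^{\abs{\mu}}\,
P_{\la}(t^{\rho};q,t)P_{\mu}(q^{-\la}t^{\rho};q,t) \\
\times P_{\la'}(q^{\rho};t,q)P_{\mu'}(t^{-\la'}q^{\rho};t,q).
\end{multline*}
By \eqref{Eq_dual}, applied to $(\la,\mu;q,t)$ and to $(\la',\mu';t,q)$, the
product of the four Macdonald polynomials is symmetric in $\la$ and $\mu$.
Hence $S(z,w)=S(w,z)$. On the other hand, summing over $\mu$ by
\eqref{Eq_Cauchy} gives
\[
S(z,w)=\sum_{\la}(-\kappa w)^{\abs{\la}}
P_{\la}(t^{\rho};q,t)P_{\la'}(q^{\rho};t,q)
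\prod_{i,j\geq 1}\big(1-\kappa zq^{j-1-\la_i}t^{i-1-\la'_j}\big).
\]
We insert \eqref{Eq_spec} and Lemma~\ref{Lem_hooks} with $x=\kappa z$, and use
\[
-\kappa q^at^l\big(1-\kappa zq^{-a-1}t^{-l-1}\big)=z-\kappa q^at^l
\]
for each square of $\la$. The result is
$S(z,w)=(\kappa z;q,t)_{\infty}Z(z,w)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem_rigid}]
For $m,n\in\Z$ let $r_{m,n}$ be the coefficient of $z^mw^n$ in $R$, which is
zero if $m$ or $n$ is negative. The two hypotheses say that $r_{m,n}=r_{n,m}$
and $r_{m,n}=r_{2n-m,n}$ for all $m,n\in\Z$. With $d:=n-m$ this gives
\[
r_{m,n}=r_{2n-m,n}=r_{n,2n-m}=r_{m+d,n+d}.
\]
The shift preserves $d$, so $r_{m,n}=r_{m+kd,n+kd}$ for every $k\in\Z$.
If $d\neq 0$ we can choose $k$ with $m+kd<0$, and then $r_{m,n}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
The quotient $R:=Z/\Pi$ lies in $\Real[z][[w]]$. By parts (ii) and (iii) of
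Proposition~\ref{Prop_symm} it satisfies the hypotheses of
Lemma~\ref{Lem_rigid}, since the factor $(\kappa z;q,t)_{\infty}$ cancels.
Thus $R(z,w)=g(zw)$ for a power series $g$. By part (i),
$g(\kappa w)=R(\kappa,w)=1$. Hence $g=1$ and $Z=\Pi$.
\end{proof}

\end{document}
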